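\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}\def\BZ{{\mathcal B}}\def\cN{{\mathcal N}}\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}\def\cW{{\mathcal W}}\def\cF{{\mathcal F}}\def\cO{{\mathcal O}}
\def\bE{{\mathbf E}}\def\ri{{\mathrm i}}\def\rd{{\,\mathrm d}}\def\id{{\mathrm{id}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Tr}{Tr}

\title{Sharp decay of maximally localised Wannier functions\\ in metallic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
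The Wannier functions used in computations on metals minimise a quadratic spread, under constraints set by a frozen and an outer energy window. Their decay was known only for free electrons in low dimension. We determine it for general crystals in dimension $d\le3$. For every regular window, the mass of a minimiser outside a ball of radius $R$ is $O(R^{-3})$. For an open and dense set of such windows it is either exponentially small or exactly of order $R^{-3}$, and the first case is impossible when the bands are truly entangled. The same law holds for the subspace selected by the Souza--Marzari--Vanderbilt procedure. We also show that this subspace may contain no Wannier basis of finite spread, even when the window admits an almost-exponentially localised one.
\end{abstract}

\section{Introduction}

This paper is about the spatial decay of the Wannier functions that are computed in practice for metals. The setting is a periodic Schr\"odinger operator $H=-\Delta+V$ in dimension $d\le3$. Wannier functions compress part of its band structure into a tight-binding model, from which energies and matrix elements are interpolated throughout the Brillouin zone \cite{RMP}. Their decay controls the range of this model.

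For isolated bands, Marzari and Vanderbilt \cite{MV} proposed to select Wannier functions by minimising their quadratic spread. This criterion asks only for a finite second moment, but it delivers much more. Panati and Pisante \cite{PP} viewed the optimal gauge as a harmonic map and proved that the minimisers decay exponentially (with a restriction on the number of bands when $d=3$).

In a metal the relevant bands are not isolated. Following Souza, Marzari and Vanderbilt \cite{SMV}, one fixes two energy windows. The span of the Wannier functions must contain all Bloch states of the \emph{frozen} window, and must lie within the states of the \emph{outer} window. One then minimises the spread, either directly \cite{THJ,DLL} or in two steps, choosing first a subspace and then a basis \cite{SMV}. The two-step scheme is the standard one \cite{W90}, and exponential localisation has sometimes been expected to survive it \cite{RMP}.

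Cornean, Gontier, Levitt and Monaco \cite{CGLM} proved that, under mild conditions, $N$ bands of a metal are spanned by $N+1$ Wannier functions which decay faster than any power. They stressed that this says nothing about minimisers of the spread, and they expected these to decay only algebraically for generic crystals. The evidence comes from free electrons. Damle, Levitt and Lin \cite{DLL} found algebraic tails for $d=1,2$, and Wu and Arias \cite{WA} recently gave a closed formula for $d=1$, with decay $|x|^{-2}$. To our knowledge, no rate has been proved for any other system, nor for any system in three dimensions.

We confirm this expectation and find the rate. The mass $m(R)$ of a minimiser outside a ball of radius $R$ satisfies $m(R)\le CR^{-3}$ for every regular window. For generic regular windows and entangled bands it also satisfies $m(R)\ge cR^{-3}$. The exponent does not depend on the crystal, on the number of bands or on the dimension. In particular, these maximally localised Wannier functions have an infinite third moment.

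The optimal gauge is a harmonic map whose target manifold jumps across the isoenergetic surfaces that bound the windows. We compare it with averages of its own translates, taken in directions in which the constraints tighten. Averages with positive weights give the upper bound. Averages with signed weights show that a lighter tail makes the minimal spread stationary with respect to the window. This can happen on an open set of windows only if the minimiser is analytic.

Section~\ref{sec:main} contains the assumptions and results. Section~\ref{sec:tools} develops the regularity theory for harmonic maps with a jumping constraint, and Section~\ref{sec:proof} proves the three main theorems. Appendix~\ref{app:ent} treats entangled bands, and Appendix~\ref{app:break} shows that the two-step scheme can break down.

\section{Main results}\label{sec:main}

\subsection{Statement of the problem}

Let $\Gamma\subset\R^d$ be a lattice, $d\le3$, and let $\BZ=\R^d/\Gamma^*$ be the Brillouin zone. Let $V\in L^2_{\rm loc}$ be real and $\Gamma$-periodic. The fibers $H(k)=(-\ri\nabla+k)^2+V$ act on $\cH=L^2(\R^d/\Gamma)$. We use only two of their properties:
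\begin{enumerate}[(i)]
\item they form an analytic family of self-adjoint operators, bounded below, with compact resolvent;
\item $H(k+K)=\tau_KH(k)\tau_K^{-1}$ for $K\in\Gamma^*$, where $\tau_K$ is the multiplication by $e^{-\ri K\cdot x}$.
\end{enumerate}
Tight-binding models with exponentially decaying hoppings are therefore included. For them $\cH$ is finite-dimensional, $\tau_K=1$, and integrals in $x$ are sums over $\Gamma$. We write $\eps_1(k)\le\eps_2(k)\le\cdots$ for the bands and $K_j=\{k\in\BZ:\eps_j(k)=\eps_{j+1}(k)\}$ for their crossing sets.

A \emph{window} is a pair $\bE=(E_{\rm f},E_{\rm o})$ with $E_{\rm f}<E_{\rm o}$. It defines the frozen and outer projectors
\[
F(k)=\mathbf 1_{(-\infty,E_{\rm f})}(H(k)),\qquad G(k)=\mathbf 1_{(-\infty,E_{\rm o}]}(H(k)).
\]
Its \emph{edge} $S$ is the set of $k$ for which $E_{\rm f}$ or $E_{\rm o}$ is an eigenvalue of $H(k)$. We fix the number $n\ge1$ of Wannier functions.

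An \emph{admissible projector} is a family $P(k)$ of rank-$n$ orthogonal projectors, of class $H^1_{\rm loc}$ for the Hilbert--Schmidt norm, such that $P(k+K)=\tau_KP(k)\tau_K^{-1}$ and
\begin{equation}\label{eq:adm}
F(k)\le P(k)\le G(k)\quad\text{for a.e. }k.
\end{equation}
An \emph{admissible frame} is an orthonormal family $\Phi=(\phi_1,\dots,\phi_n)\in H^1_{\rm loc}(\R^d;\cH^n)$ such that $\Phi(k+K)=\tau_K\Phi(k)$ and $P=\Phi\Phi^*$ satisfies \eqref{eq:adm}. Its Wannier functions are $w_j(x)=\fint_\BZ e^{\ri k\cdot x}\phi_j(k,x)\rd k$, and its spread is
\begin{equation}\label{eq:spread}
\Omega(\Phi)=\sum_{j=1}^n\min_{r_j\in\R^d}\int|x-r_j|^2|w_j(x)|^2\rd x
=\sum_{j=1}^n\min_{r_j\in\R^d}\fint_\BZ\big\|\nabla\big(e^{\ri k\cdot r_j}\phi_j\big)\big\|^2\rd k .
\end{equation}
The optimal $r_j$ is the centre of $w_j$. We study two problems.
\begin{enumerate}[(A)]
\item Minimise $\Omega(\Phi)$ over admissible frames. This is the direct formulation of \cite{THJ,DLL}.
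\item Minimise $\Omega_I(P)=\frac12\fint_\BZ\|\nabla P\|_{\rm HS}^2$ over admissible projectors. This is the first step of \cite{SMV}.
\end{enumerate}
A window is \emph{feasible} if the admissible class of the problem under consideration is not empty.

To measure decay we introduce a finite measure $\nu$ on $\R^d$. In case (A) its density is $\sum_j|w_j(x+r_j)|^2$. In case (B), let $P(x,y)$ be the kernel of the periodic operator with fibers $P(k)$. Then $\nu$ is the image under $(x,y)\mapsto x-y$ of $|P(x,y)|^2\rd x\rd y$, with $y$ restricted to a unit cell. The \emph{tail} is
\[
m(R)=\nu(\{|x|>R\}).
\]
Localisation is \emph{exponential} if $m(R)\le Ce^{-cR}$ for some $c>0$, and \emph{almost-exponential} if $m(R)=O(R^{-s})$ for every $s$.

\subsection{Assumptions and statement of the main results}

Consider the eigenvalues of $H(k)$ that tend to $E_{\rm f}$ or $E_{\rm o}$ as $k\to k_0$. The window is \emph{regular at $k_0$} if
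\begin{enumerate}[(a)]
\item near $k_0$, these eigenvalues can be labelled as analytic functions $\lambda_i(k)$ with analytic orthonormal eigenvectors;
\item there is a unit vector $e$ such that $e\cdot\nabla\lambda_i(k_0)<0$ whenever $\lambda_i(k_0)=E_{\rm f}$, and $e\cdot\nabla\lambda_i(k_0)>0$ whenever $\lambda_i(k_0)=E_{\rm o}$.
\end{enumerate}
There is no condition at points outside $S$, and none on crossings at other energies.
\begin{center}
{\bf Assumption 1:} {\em The window is feasible, and regular at every point of $\BZ$.}
\end{center}
Let $\cW\subset\R^2$ be the set of windows satisfying Assumption 1. The next three theorems hold both for (A) and for (B).

\begin{theorem}\label{th:upper}
Minimisers exist for every feasible window. Under Assumption 1, every minimiser is real-analytic outside the union of $S$ and a finite subset of $\BZ$, and satisfies $m(R)\le CR^{-3}$.
\end{theorem}

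\begin{theorem}\label{th:dich}
The set $\cW$ is open, and has an open dense subset $\cW_0$ with the following property. For a window in $\cW_0$, every minimiser is either exponentially localised, or satisfies
\begin{equation}\label{eq:law}
cR^{-3}\le m(R)\le CR^{-3}\qquad\text{for all }R\ge1,
\end{equation}
with constants $0<c\le C$.
\end{theorem}

\begin{theorem}\label{th:smooth}
For any window, an almost-exponentially localised minimiser is real-analytic near every point at which the window is regular. Under Assumption 1 it is therefore exponentially localised.
\end{theorem}

The exponential case requires the bands to be decoupled already. Call $k\in K_j$ a \emph{conical point} if $\eps_j(k)$ has multiplicity exactly two and, for some $y\in\R^d$, the compression of $y\cdot\nabla H(k)$ to its eigenspace has two distinct eigenvalues. Weyl points, Dirac points and generic points of nodal lines are conical.
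\begin{center}
\begin{minipage}{0.92\textwidth}
{\bf Assumption 2:} {\em We have $d\in\{2,3\}$, and each $K_j$ is a finite union of points and, if $d=3$, of piecewise smooth curves. There are $N\le J$ such that $\min\eps_N<E_{\rm f}$, each $K_j$ with $N\le j<J$ contains a conical point, and either $J>n$ or $\max\eps_J>E_{\rm o}$.}
\end{minipage}
\end{center}
In words, a frozen band is linked through conical crossings to a band that the Wannier functions cannot accommodate.

\begin{corollary}\label{cor:main}
\begin{enumerate}[(1)]
\item If a window in $\cW_0$ satisfies Assumption 2, then every minimiser satisfies \eqref{eq:law}.
\item For almost every window satisfying Assumption 2, regular or not, no minimiser is almost-exponentially localised.
\item If a minimiser $P$ of {\rm(B)} satisfies \eqref{eq:law}, then the Wannier functions of every measurable orthonormal frame of $P$ satisfy $\sum_j\int_{|x|>R}|w_j|^2\ge c'R^{-3}$ for $R\ge1$, with $c'>0$.
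\end{enumerate}
\end{corollary}

By (3), the second step of \cite{SMV} cannot repair the tail created by the first. The corollary is proved in Appendix~\ref{app:ent}.

\subsection{Discussion on assumptions and statements}\label{sec:discuss}

\paragraph{Assumptions}
Away from the crossing sets, (a) is automatic. Condition (b) then holds if $E_{\rm f}$ and $E_{\rm o}$ are regular values of the bands and $\bE$ is a regular value of every pair $(\eps_i,\eps_j)$. By Sard's theorem, almost every window is thus regular outside $\bigcup_jK_j$. It is also regular on any prescribed countable set, since one can keep $E_{\rm f}$ and $E_{\rm o}$ out of the spectrum there. If the $K_j$ are finite, as the von Neumann--Wigner count predicts for generic crystals, almost every window is regular everywhere. The definition also allows Kramers-degenerate bands.

Feasibility is needed for the problem to make sense. For time-reversal symmetric crystals satisfying the assumptions of \cite{CGLM}, that paper provides a smooth admissible frame when $n=N+1$, $E_{\rm f}\le\min\eps_{N+1}$ and $E_{\rm o}\ge\max\eps_{N+2}$. Suppose that band $N$ enters the frozen window and that $K_N$ and $K_{N+1}$ contain Weyl points. Then a window in $\cW_0$ of this kind satisfying Assumption 2 admits almost-exponentially localised Wannier functions, while all its minimisers obey \eqref{eq:law}.

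\paragraph{The exponent}
Under \eqref{eq:law}, the moment $\int|x|^s\rd\nu$ is finite exactly when $s<3$. In the mean-square sense over large shells, the Wannier functions decay like $|x|^{-(d+3)/2}$. For $d=1$ this is the rate of \cite{DLL,WA}. Heuristically, the exponent is that of a function whose gradient jumps across $S$. When $d=3$, a point singularity of a harmonic map gives the same exponent, so we never need to exclude such singularities.

\paragraph{The free electron gas}
Here the branches $|k+K|^2$ satisfy (a) everywhere. If (b) fails, some nontrivial combination $\sum a_i\nabla\lambda_i$ vanishes, with $a_i\ge0$ on the branches at $E_{\rm f}$ and $a_i\le0$ on those at $E_{\rm o}$. Restrict to the affine subspace on which the branches in each group coincide. Sard's theorem on these countably many subspaces shows that almost every window is regular. For $\Gamma^*=\Z^d$ and $n=1$, a tensor product of Meyer scaling functions \cite{Meyer} is admissible when $0<E_{\rm f}<1/9$ and $E_{\rm o}>4d/9$. No admissible $P$ is analytic, because $P(k)$ fixes the constant function for small $k$ and annihilates it for large $k$. Hence \eqref{eq:law} holds for an open dense set of these windows, in each dimension $d\le3$.

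\paragraph{Relationship to harmonic maps}
The link between Wannier functions and harmonic maps is due to \cite{PP}. Lemmas~\ref{lem:mono}--\ref{lem:sigma} adapt the monotonicity and comparison arguments of Schoen and Uhlenbeck \cite{SU} and Luckhaus \cite{Lu} to our constraint. Harmonic maps with a different interface condition are studied in \cite{LW}. The use of one-sided translations to gain half a derivative goes back to Savar\'e \cite{Sa}, for convex problems. Lemma~\ref{lem:avg} combines it with a commutator estimate in the spirit of \cite{CET} and with Hedberg's interpolation argument \cite{He}.

\paragraph{Scope}
Our results concern global minimisers of the continuum problems, and not their discretisation on a mesh. We do not prove that $\cW\setminus\cW_0$ has measure zero. If a nodal line pierces the edge at the energy $E_{\rm f}$ or $E_{\rm o}$, we obtain Corollary~\ref{cor:main}(2) but not the exponent. No upper bound can hold in general for the final output of the two-step scheme, as Appendix~\ref{app:break} shows.

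\section{Harmonic maps with a jumping constraint}\label{sec:tools}

If $d<3$, let $H(k)$ depend trivially on $3-d$ additional periodic variables. By Fubini's theorem the minimal values do not change, and every minimiser remains a minimiser, with the same tail. We may therefore assume $d=3$ in this section and the next.

\subsection{Reduction to a local problem}

Fix a minimiser. In case (A) put $u=(e^{\ri k\cdot r_j}\phi_j)_j$, where the $r_j$ are the centres. In case (B) put $u=P$. In both cases $u$ minimises $\int_\BZ\|\nabla u\|^2$ under the constraint \eqref{eq:adm}, among maps with the same covariance. Plancherel's formula gives
\begin{equation}\label{eq:planch}
\fint_\BZ\|\nabla u(k+y)-\nabla u(k)\|^2\rd k=\int|x|^2|e^{\ri x\cdot y}-1|^2\rd\nu(x).
\end{equation}
Our aim is to estimate, for small $h>0$,
\[
T(h)=h^2+\int|x|^2\min(1,h^2|x|^2)\rd\nu(x).
\]

Let the window be regular at $k_0$. On a small ball $U$ around $k_0$ we choose an analytic family of isometries $W(k):\C^M\to\cH$. Its columns are the eigenvectors in (a), together with bases of the two spectral subspaces that continue the eigenvalues of $H(k_0)$ in $(-\infty,E_{\rm f})$ and in $(E_{\rm f},E_{\rm o})$. Put $f_i=E_{\rm f}-\lambda_i$ for the branches at $E_{\rm f}$, and $f_i=\lambda_i-E_{\rm o}$ for those at $E_{\rm o}$. After shrinking $U$, we have $e\cdot\nabla f_i\ge c>0$ on $U$. We call these data a \emph{chart}. The same chart serves for all nearby windows, with the $f_i$ shifted by constants.

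Write $u=Wv$ in case (A) and $u=WvW^*$ in case (B). Then $v$ takes values in a compact manifold $\cN$ of matrices, namely the $M\times n$ isometries or the rank-$n$ projectors. In terms of $p=W^*PW$, the constraint \eqref{eq:adm} consists of
\begin{itemize}
\item the conditions $pb=b$ for a fixed set of basis vectors $b$ of $\C^M$;
\item for each $i$ with $f_i(k)>0$, one further condition, $pb_i=b_i$ or $pb_i=0$.
\end{itemize}
These conditions define a compact analytic submanifold $\cN(k)\subset\cN$, which takes finitely many values as $k$ varies. All the $f_i$ increase in the directions of an open convex cone $\cC\ni e$, so that
\begin{equation}\label{eq:cone}
\cN(k+y)\subset\cN(k)\qquad\text{if }y\in\cC\text{ and }k,k+y\in U.
\end{equation}
We call $v'\in H^1(U)$ admissible if $v'(k)\in\cN(k)$ a.e. Since $W$ is isometric, the energy in the chart is
\[
\cE(v)=\int_UL(v),\qquad L(v)=|\nabla v|^2+\ell(k,v,\nabla v).
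\]
Here $\ell$ is a quadratic form in $(v,\nabla v)$ with analytic coefficients and no term quadratic in $\nabla v$. The map $v$ minimises $\cE$ among admissible maps that agree with it outside a compact subset of $U$.

We put $g=\nabla v$. From now on $U'\Subset U$ is an arbitrary smaller ball, on which constants may depend. By the Leibniz rule, the $L^2(U')$ norms of $g(\cdot+y)-g$ and $\nabla u(\cdot+y)-\nabla u$ differ by $O(|y|)$. Hence \eqref{eq:planch} gives, for each fixed $A$ and small $h$,
\begin{equation}\label{eq:mod}
\int_{U'}|g(k+y)-g(k)|^2\rd k\le C_AT(h)\qquad\text{for }|y|\le Ah.
\end{equation}

We shall use inner variations. Let $X$ be a Lipschitz vector field with compact support in $U$ and $|\nabla X|\le1/2$. A change of variables gives
\begin{equation}\label{eq:inner}
|\cE(v\circ(\id+X))-\cE(v)|\le C\int(|X|+|\nabla X|)\big(1+|g\circ(\id+X)|^2\big).
\end{equation}
For smooth $X$ it also gives $\cE(v\circ(\id+tX))=\cE(v)+tD(X)+O(t^2)$, where $D$ is linear and
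\[
D(X)=\int\Big(2\sum_{j,l}\partial_jv\cdot\partial_lv\,\partial_jX_l-|g|^2\operatorname{div}X\Big)+O\Big(\int(|X|+|\nabla X|)(1+|g|)\Big).
\]
If $X\cdot\nabla f_i\ge0$ on $\{f_i=0\}$, the forward flow of $X$ maps $\{f_i>0\}$ into itself. When this holds for every $i$, composition with the flow preserves admissibility. Therefore
\begin{equation}\label{eq:Dpos}
D(X)\ge0\qquad\text{if }X\cdot\nabla f_i\ge0\text{ on }\{f_i=0\}\text{ for every }i.
\end{equation}

The constraints are affine in the projector. This allows us to average admissible maps.

\begin{lemma}\label{lem:ret}
Put $\iota(v)=(v,vv^*)$ in case {\rm(A)} and $\iota(v)=v$ in case {\rm(B)}. There is a smooth map $\pi$ from a neighbourhood of $\iota(\cN)$ to $\cN$, with $\pi\circ\iota=\id$ and the following property. If a point $z$ of this neighbourhood is a real affine combination of points of $\iota(\cN(k))$, then $\pi(z)\in\cN(k)$.
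\end{lemma}

\begin{proof}
For a Hermitian matrix $Y$ close to a rank-$n$ projector, let $Q=\mathbf 1_{(1/2,\infty)}(Y)$. In case (B) set $\pi(Y)=Q$. In case (A) set $\pi(X,Y)=QX(X^*QX)^{-1/2}$, which is a frame for $Q$. The relations $pb=b$ and $pb=0$ pass to affine combinations $Y$, and from $Y$ to $Q$.
\end{proof}

\subsection{Concentration of the energy}

The scaled energy is
\[
\theta(a,r)=r+\frac1r\int_{B_r(a)}|g|^2 .
\]
Away from $S$ the target is fixed, and the following classical result applies.
\begin{quote}
{\bf (R)} Let $v$ minimise $\cE$ on $B_r(a)$ among maps into a fixed compact analytic manifold. There is $\eps_1>0$, depending only on this manifold and on $\ell$, such that $v$ is continuous near $a$ if $\theta(a,r)\le\eps_1$. Continuous minimisers are real-analytic.
\end{quote}
The first assertion is proved in \cite[Sections 2--3]{SU}, for functionals with lower-order terms of the form $\ell$. The second is interior regularity for analytic elliptic systems \cite{SU,Mo}; see also \cite{PP}. The next three lemmas hold across $S$.

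\begin{lemma}\label{lem:mono}
There are $r_0,C>0$ such that $\theta(a,s)\le C\theta(a,r)$ for $a\in U'$ and $0<s\le r\le r_0$. In particular $\theta$ is bounded. Moreover, with $\rho=|k-a|$, we have $\int_{B_{r_0}(a)}|\partial_\rho v|^2/\rho<\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1: good centres.} Suppose that, for each $i$, either $f_i(a)\le0$ or $f_i>0$ on $B_r(a)$. On $\{f_i=0\}\cap B_r(a)$, Taylor's formula gives $(k-a)\cdot\nabla f_i(k)\ge-C\rho^2$. So for $C_0$ large, \eqref{eq:Dpos} applies to $X=\chi(\rho)(k-a+C_0\rho^2e)$, for any cut-off $\chi\ge0$ supported in $[0,r)$.

Let $I(s)=\int_{B_s(a)}|g|^2$ and let $\chi$ tend to $\mathbf 1_{[0,s]}$. Using $|g|\le s|g|^2+1/s$ in the error term, we obtain for a.e.\ $s<r$
\[
sI'-I-2s\int_{\partial B_s(a)}|\partial_\rho v|^2\ge-C(sI+s^2I'+s^2).
\]
For small $s$ this implies $(I/s)'+CI/s+C\ge s^{-1}\int_{\partial B_s(a)}|\partial_\rho v|^2$. Gronwall's lemma yields
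\begin{equation}\label{eq:mono}
\theta(a,s)+\int_{B_r(a)\setminus B_s(a)}\frac{|\partial_\rho v|^2}{\rho}\le C\theta(a,r).
\end{equation}
Every centre is good for sufficiently small $r$. This proves the last assertion.

{\bf Step 2: arbitrary centres.} Let $t_i=\max(f_i(a),0)$ and let $\Lambda$ be a large constant. Remove from $[s,r]$ the intervals $[t_i/\Lambda,\Lambda t_i]$. Across each of them the trivial bound $\theta(a,s')\le(r'/s')\theta(a,r')$ costs at most $\Lambda^2$.

On a remaining interval $[s',r']$, each $i$ satisfies $t_i\le s'/\Lambda$ or $t_i\ge\Lambda r'$. If $r'\le4s'$ we use the trivial bound again. Otherwise put $a'=a-s'e$. For $\Lambda$ large we have $f_i(a')\le0$ for indices of the first kind, and $f_i>0$ on $B_{r'}(a)$ for those of the second. Step 1 at $a'$ gives
\[
\theta(a,s')\le2\theta(a',2s')\le C\theta(a',r'/2)\le2C\theta(a,r').
\]
The number of intervals is bounded, so the lemma follows.
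\end{proof}

\begin{lemma}\label{lem:osc}
There is $A>1$ such that for every $\eps>0$ there is $\eta>0$ with the following property. If $a\in U'$, $r\le\eta$ and $r^{-3}\int_{B_{Ar}(a)}|v-q|^2\le\eta$ for some constant matrix $q$, then $\theta(a,r)\le\eps$.
\end{lemma}

\begin{proof}
Choose $A_0$ with $B_2(A_0e)\subset\cC$, and let $A=4A_0+8$. Rescale $B_r(a)$ to $B_1$. Then $\int_{B_A}|\nabla v|^2\le C$ by Lemma~\ref{lem:mono}, and the rescaled $\ell$ is bounded by $Cr(1+|\nabla v|)$. Pick $k_*\in B_1(4A_0e)$ such that $q_*=v(k_*)$ lies in $\cN(k_*)$ and $|q_*-q|^2\le C\eta$. By \eqref{eq:cone}, $q_*\in\cN(k)$ for all $k\in B_6$.

{\bf Step 1: making room.} Let $h$ be small. Take $\chi\in C_c^\infty(B_7;[0,1])$ equal to $1$ on $B_6$, and put $\tilde v=v\circ(\id+hA_0\chi e)$. This map is admissible, and $\cE(\tilde v)\le\cE(v)+Ch$. By \eqref{eq:cone} it has the stronger property
\begin{equation}\label{eq:room}
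\tilde v(k')\in\cN(k)\qquad\text{for a.e. }k'\in B_6\text{ and all }k\in B_6\text{ with }|k-k'|<2h.
\end{equation}

{\bf Step 2: choice of a grid.} By Fubini's theorem we can translate a cubic grid of mesh $h$ so that the following holds in $B_6$. The restrictions of $\tilde v$ to faces and to edges are $H^1$, have compatible traces, satisfy \eqref{eq:room}, and obey
\[
h\int_{\rm faces}|\nabla\tilde v|^2+h^2\int_{\rm edges}|\nabla\tilde v|^2\le C,\qquad h^2\int_{\rm edges}|\tilde v-q_*|^2\le C\eta.
\]
The one-dimensional Sobolev inequality gives $|\tilde v-q_*|\le\kappa$ on all edges, where $\kappa^2=C(\eta h^{-3}+\eta^{1/2}h^{-2})$. We shall take $\eta$ so small that $\kappa\le h$.

Between $[-2,2]^3$ and $[-3,3]^3$ there are at least $c/h$ cubes that are unions of cells and have disjoint boundaries. One of them, $Q$, therefore satisfies
\begin{equation}\label{eq:goodcube}
h\int_{\partial Q}|\nabla\tilde v|^2+h^2\int_{\text{edges in }\partial Q}|\nabla\tilde v|^2\le Ch.
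\end{equation}

{\bf Step 3: the competitor.} Define $z=\iota(\tilde v)$ on the edges in $\partial Q$, and $z=\iota(q_*)$ at the interior vertices of $Q$. Extend $z$ affinely to the other edges. On each face not contained in $\partial Q$, extend $z$ affinely along the rays from the centre, with value $\iota(q_*)$ at the centre. Put $v'=\pi(z)$ on these faces and $v'=\tilde v$ on $\partial Q$. Finally, extend $v'$ to each cell as a function homogeneous of degree zero about its centre.

In a given cell, $v'$ is built from $q_*$ and from values of $\tilde v$ on that same cell. It is thus admissible by \eqref{eq:room} and Lemma~\ref{lem:ret}. It is constant on every cell that does not meet $\partial Q$.

There are $O(h^{-2})$ other cells. The energy of each is at most $Ch$ times the energy on its boundary. The energy of an interior face is at most $C\kappa^2$ plus $Ch$ times the energy of its edges in $\partial Q$. With \eqref{eq:goodcube} this gives $\int_Q|\nabla v'|^2\le C(h+\kappa^2/h)\le Ch$.

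Now compare $v$ with the map equal to $v'$ in $Q$ and to $\tilde v$ elsewhere. Minimality gives $\int_Q|\nabla\tilde v|^2\le C(h+r)$. On $Q$ the map $\tilde v$ is a small translate of $v$, so $\theta(a,r)\le C(h+r)$. It remains to choose first $h$ and then $\eta$.
\end{proof}

\begin{lemma}\label{lem:sigma}
For every $\eps>0$ there are a finite set $\Sigma\subset U$ and $\delta>0$ such that
\begin{equation}\label{eq:scale}
\theta(k,r)\le\eps\qquad\text{for }k\in U'\text{ and }0<r\le r_*(k):=\delta\min\big(1,\dist(k,\Sigma)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in\overline{U'}$ and $\eps'>0$. We claim that there is $\delta_a>0$ such that $\theta(k,\delta_a|k-a|)\le\eps'$ for all $k\ne a$ close to $a$. Otherwise there are $k_j\to a$, with $\rho_j=|k_j-a|>0$, such that $\theta(k_j,\rho_j/j)>\eps'$.

By Lemma~\ref{lem:mono}, the maps $v_j(x)=v(a+\rho_jx)$ are bounded in $H^1(B_2)$, and their radial derivatives tend to zero in $L^2(B_2)$. Along a subsequence, $v_j$ converges in $L^2$ to a map $v_\infty(x)=\varphi(x/|x|)$ with $\varphi\in H^1(\mathbb S^2)$, and $(k_j-a)/\rho_j\to x_0\in\mathbb S^2$. As $s\to0$,
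\[
\frac1s\int_{B_s(x_0)}|\nabla v_\infty|^2\le C\int_{\mathbb S^2\cap B_{2s}(x_0)}|\nabla\varphi|^2\longrightarrow0.
\]
By the Poincar\'e inequality, the hypothesis of Lemma~\ref{lem:osc} therefore holds at $(k_j,s\rho_j)$, with any prescribed $\eta$, if $s$ is small and $j$ is large. Lemma~\ref{lem:mono} then gives $\theta(k_j,\rho_j/j)\le\eps'$, a contradiction.

Cover $\overline{U'}$ by finitely many of the neighbourhoods given by the claim. Let $\Sigma$ be the set of their centres and $\delta$ the smallest $\delta_a$. For $\eps'$ small, Lemma~\ref{lem:mono} yields \eqref{eq:scale}.
\end{proof}

\subsection{Averaging over translations}

Fix $\psi\in C_c^\infty(\cC\cap B_1)$, real but not necessarily positive, with $\int\psi=1$. Fix also $\chi\in C_c^\infty(U';[0,1])$. Let $\eps,\delta,\Sigma$ satisfy \eqref{eq:scale}, where $\delta$ is small and $\Sigma$ may be empty. For small $h$ and $|y|<1$ we define
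\[
s(k)=\chi(k)\min(h,r_*(k)),\qquad v_y(k)=v(k+s(k)y),\qquad\bar v=\int v_y\,\psi(y)\rd y.
\]
We have $|\nabla s|\le1/2$, so the maps $k\mapsto k+s(k)y$ are uniformly bi-Lipschitz. By \eqref{eq:cone}, $v_y$ is admissible for $y\in\cC$. Below, $C$ is independent of $\eps,\delta,\Sigma$, whereas $C_*$ may depend on them. Neither depends on $h$.

\begin{lemma}\label{lem:avg}
There is $\eps_0>0$ such that, for $\eps\le\eps_0$ and all small $h$,
\begin{equation}\label{eq:avg}
\int_U\!\int|\nabla v_y-\nabla\bar v|^2\big(\psi-\tfrac12|\psi|\big)\rd y\rd k
\le\int\big(\cE(v_y)-\cE(v)\big)\psi\rd y+C\eps T(h)+C_*(h^2+h\,\#\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Define three functions of $k$ by
\[
o^2=\int|v_y-\bar v|^2|\psi|\rd y,\qquad\sigma^2=\int|\nabla v_y-\nabla\bar v|^2|\psi|\rd y,\qquad\alpha=\fint_{B_1}|g(k+s(k)y)|^2\rd y.
\]
The Poincar\'e inequality and \eqref{eq:scale} give
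\begin{equation}\label{eq:o}
o^2\le Cs^2\alpha,\qquad s^2\alpha\le C\eps,\qquad|\nabla\bar v|^2\le C\alpha.
\end{equation}

{\bf Step 1: the competitor.} Let $z_y=\iota(v_y)$ and $\bar z=\int z_y\psi\rd y$. For small $\eps$, the map $v^\sharp=\pi(\bar z)$ is well defined. It is admissible by Lemma~\ref{lem:ret}, and equals $v$ where $s=0$. We extend $\pi$ smoothly to all matrices.

Since $v_y=\pi(z_y)$ and $\int(z_y-\bar z)\psi=0$, Taylor's formula gives $|v^\sharp-\bar v|\le Co^2$. Next,
\[
\nabla v^\sharp-\nabla\bar v=\int B_y\nabla v_y\,\psi\rd y,\qquad B_y=\big(\pi'(\bar z)-\pi'(z_y)\big)\iota'(v_y).
\]
We have $\int|B_y|^2|\psi|\le Co^2$. Replacing $\iota'(v_y)$ by $\iota'(\bar v)$ and using Taylor's formula again, we also get $|\int B_y\psi|\le Co^2$. Splitting $\nabla v_y=(\nabla v_y-\nabla\bar v)+\nabla\bar v$, we conclude that
\[
|\nabla v^\sharp-\nabla\bar v|\le C\big(o\sigma+o^2|\nabla\bar v|\big).
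\]
On the other hand $L$ is a quadratic form, so
\[
\int L(v_y)\psi\rd y=L(\bar v)+\int|\nabla v_y-\nabla\bar v|^2\psi\rd y+O(o\sigma+o^2).
\]
We combine these estimates by Young's inequality, and use that $o$ is small. This gives
\[
L(v^\sharp)\le\int L(v_y)\psi\rd y-\int|\nabla v_y-\nabla\bar v|^2\psi\rd y+\tfrac12\sigma^2+Co^2(1+|\nabla\bar v|^2).
\]
Now integrate in $k$ and use $\cE(v)\le\cE(v^\sharp)$. We have $\int s^2\alpha\le Ch^2$. By \eqref{eq:o}, the lemma therefore reduces to
\begin{equation}\label{eq:quartic}
\int_{U'}s^2\alpha^2\le C\eps T(h)+C_*(h^2+h\,\#\Sigma).
\end{equation}

{\bf Step 2: near $\Sigma$.} For small $h$, the set $\{r_*<2h\}$ is a union of balls of radius $2h/\delta$ centred on $\Sigma$. There $s^2\alpha^2\le C\alpha$. Since $\theta$ is bounded, the integral of $\alpha$ over this set is at most $C_*h\,\#\Sigma$.

{\bf Step 3: away from $\Sigma$.} Let $g_h$ be the convolution of $g$ with a standard mollifier supported in $B_h$. Put $\beta(k)=\fint_{B_1}|g(k+s(k)y)-g_h(k)|^2\rd y$. For each $y$,
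\[
|g(k+sy)-g_h(k)|^2\le C\fint_{B_{2h}}|g(k+sy)-g(k+sy+y')|^2\rd y'.
\]
We change variables to $k+s(k)y$ and apply \eqref{eq:mod}, on a slightly larger ball $\widetilde U\Subset U$. The derivative of the mollifier has mean zero, so \eqref{eq:mod} also controls $\nabla g_h$. We obtain
\begin{equation}\label{eq:beta}
\int_{U'}\beta\le CT(h),\qquad\int_{\widetilde U}|\nabla g_h|^2\le Ch^{-2}T(h).
\end{equation}
We have $\alpha\le4\max(|g_h|^2,\beta)$ and $s^2\alpha\le C\eps$. Hence $s^2\alpha^2\le Ch^2|g_h|^4+C\eps\beta$, and only $|g_h|^4$ remains to be estimated.

Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla g_h|\mathbf 1_{\widetilde U}$. If $r_*(k)\ge2h$ and $0<r\le r_*(k)/2$, then \eqref{eq:scale} gives
\[
|g_h(k)|\le\Big|\fint_{B_r(k)}g_h\Big|+Cr\mathcal M(k)\le C\fint_{B_{2\max(r,h)}(k)}|g|+Cr\mathcal M(k)\le\frac{C\sqrt\eps}{r}+Cr\mathcal M(k).
\]
The choice $r=\min(r_*/2,\eps^{1/4}\mathcal M^{-1/2})$ yields $|g_h|^4\le C\eps\mathcal M^2+Cr_*^{-4}$. By the maximal theorem and \eqref{eq:beta}, $h^2\int\mathcal M^2\le CT(h)$. In dimension three, $\int_{U'\cap\{r_*\ge2h\}}r_*^{-4}\le C_*(1+\#\Sigma/h)$. This proves \eqref{eq:quartic}.
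\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Under Assumption 1 we fix finitely many charts, with balls $U''\Subset U'\Subset U$ such that the $U''$ cover $\BZ$. In each chart we fix $\chi\in C_c^\infty(U';[0,1])$ equal to $1$ near $\overline{U''}$.

\subsection{The upper bound: proof of Theorem~\ref{th:upper}}

Take a minimising sequence. In case (A), translate each $w_j$ by a lattice vector so that its centre stays in a unit cell. The sequence is then bounded in $H^1_{\rm loc}$. Locally in $k$, the range of $G(k)$ lies in an analytic family of finite-dimensional spectral subspaces, so Rellich's compactness theorem applies. The constraints pass to limits almost everywhere, and the functionals are weakly lower semicontinuous. A minimiser therefore exists.

Analyticity outside $S$ and a finite set follows from (R) and Lemma~\ref{lem:sigma}.

For the decay, we apply Lemmas~\ref{lem:sigma} and \ref{lem:avg} in each chart, with $\psi\ge0$. We have $s\le h$, and $|\nabla s|\le Ch$ almost everywhere outside $\{r_*<h\}$. By \eqref{eq:inner} and the boundedness of $\theta$, it follows that $\cE(v_y)-\cE(v)\le C_*h$. The left side of \eqref{eq:avg} equals
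\[
\frac14\int_U\iint|\nabla v_y-\nabla v_{y'}|^2\psi(y)\psi(y')\rd y\rd y'\rd k.
\]
In the interior of $\{\chi=1\}\cap\{r_*>h\}$ we have $\nabla v_y=g(\cdot+hy)$. The integral of $|g(\cdot+hy)|^2$ over $\{r_*\le h\}$ is at most $C_*h$. Finally, the density of $y-y'$ under $\psi\otimes\psi$ is bounded below on a ball $B_\kappa$, which we may take to be the same for all charts. Translating $k$ by $hy'$, we obtain
\[
\int_{B_\kappa}\int_{U''}|g(k+hy)-g(k)|^2\rd k\rd y\le C\eps T(h)+C_*h.
\]
We sum over the charts and use \eqref{eq:planch}, together with $\int_{B_\kappa}|e^{\ri hx\cdot y}-1|^2\rd y\ge c\min(1,h^2|x|^2)$. The result is $T(h)\le C\eps T(h)+C_*h$. Since $T(h)$ is finite and $C$ does not depend on $\eps$, we can choose $C\eps\le1/2$ and conclude that
\begin{equation}\label{eq:Tup}
T(h)\le C_*h.
\end{equation}
For large $R$ this gives $m(R)\le R^{-2}T(1/R)\le C_*R^{-3}$.\qed

\subsection{The lower bound: proof of Theorem~\ref{th:dich}}

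Call a minimiser \emph{light} if $\liminf_{h\to0}T(h)/h=0$.

A minimiser that is not light satisfies \eqref{eq:law}. Indeed, in that case $T(1/R)\ge c/R$ for large $R$. By the upper bound on $m$, the regions $|x|\le R/\Lambda$ and $|x|>\Lambda R$ contribute at most $C/(\Lambda R)$ to $T(1/R)$. For a large fixed $\Lambda$ we deduce that $c/(2R)\le R^{-2}+\Lambda^2R^2m(R/\Lambda)$, which is the lower bound. It remains to study light minimisers.

\begin{lemma}\label{lem:light}
If $u$ is light, then in every chart $\sup_{k\in U'}\theta(k,r)\to0$ as $r\to0$, and $D(\chi e)=0$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$. Since $\theta$ is bounded, the mean of $g$ over $B_{\Lambda h}(k)$ is at most $C/(\Lambda h)$. By \eqref{eq:mod}, the mean-square deviation of $g$ from this value on $B_h(k)$ is at most $C_\Lambda h^{-3}T(h)$. Therefore
\[
\theta(k,h)\le C\Lambda^{-2}+C_\Lambda T(h)/h
\]
uniformly in $k\in U'$. Choosing first $\Lambda$ and then $h$, and using Lemma~\ref{lem:mono}, we get the first assertion.

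We may now apply Lemma~\ref{lem:avg} with $\eps=\eps_0$ and $\Sigma=\emptyset$, so that $s=h\chi$. The functions $1,y_1,y_2,y_3$ are linearly independent on $\cC\cap B_1$. Hence we can choose a signed $\psi$ with
\[
\int\psi=1,\qquad\int y\,\psi(y)\rd y=-e.
\]
Since $D$ is linear, $\int(\cE(v_y)-\cE(v))\psi\rd y=-hD(\chi e)+O(h^2)$. Moreover $\nabla v_y=g(k+sy)(1+O(h))$, so $\sigma^2\le C(\beta+h^2\alpha)$. By \eqref{eq:beta}, the left side of \eqref{eq:avg} is then at least $-CT(h)$. Thus $hD(\chi e)\le C_*T(h)$, and lightness gives $D(\chi e)\le0$. The opposite inequality is \eqref{eq:Dpos}.
\end{proof}

Let $\omega(\bE)$ be the minimal value for the window $\bE$. It is non-decreasing in $E_{\rm f}$ and non-increasing in $E_{\rm o}$. We write $\bE_t=(E_{\rm f}+t,E_{\rm o}-t)$.

\begin{lemma}\label{lem:window}
Each $\bE^0\in\cW$ is the centre of a disc $\cO\subset\cW$ on which $\omega$ is Lipschitz. There is a constant $C$ such that, if $\bE\in\cO$ has a light minimiser, then
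\begin{equation}\label{eq:quad}
\omega(\bE')\le\omega(\bE)+C|\bE'-\bE|^2\qquad\text{for all }\bE'\in\cO.
\end{equation}
\end{lemma}

\begin{proof}
The charts of $\bE^0$, indexed by $l$, serve for all nearby windows. These windows are therefore regular. Let $u$ be a minimiser for a feasible window $\bE$ near $\bE^0$. In each chart in turn, replace $v$ by $v\circ\Theta_l$, where $\Theta_l=\id+t\chi_le_l$ and $t>0$ is small. Call the final map $u_t$.

Say that a map has \emph{margin} $\mu$, a small function on $\BZ$, if at a.e.\ $k$ it satisfies the constraints of the window $\bE_{\mu(k)}$. In a chart, this means that condition $i$ holds wherever $f_i+\mu>0$. Since $f_i\circ\Theta_l\ge f_i+ct\chi_l$, the $l$-th operation turns the margin $\mu$ into $\mu\circ\Theta_l+ct\chi_l$. We start from $\mu=0$, and all the margins are $O(t)$ in $C^1$. So the final margin is $ct\sum_l\chi_l+O(t^2)\ge ct/2$, and $u_t$ is admissible for $\bE_{ct/2}$.

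The map $u_t$ has the form $A_t(k)u(\Theta_t(k))$. The diffeomorphisms $\Theta_t$ and the bounded linear operators $A_t(k)$ are smooth in $(t,k)$ and depend only on the charts. After a change of variables, the energy of $u_t$ is thus a smooth function of $t$, with first and second derivatives bounded by $C\omega(\bE)+C$. Its derivative at $t=0$ is $\sum_lD_l(\chi_le_l)$, which is non-negative. Hence
\[
\omega(\bE_{ct/2})\le\omega(\bE)+Ct\sum_lD_l(\chi_le_l)+C(1+\omega(\bE))t^2.
\]
Take first $\bE=\bE^0$. By monotonicity, $\omega$ is finite and bounded near $\bE^0$. In general we have $\omega(\bE')\le\omega(\bE_{|\bE'-\bE|})$, which gives the Lipschitz bound. If $u$ is light, the linear term vanishes by Lemma~\ref{lem:light}, and we get \eqref{eq:quad}.
\end{proof}

In particular, $\cW$ is open. Let $Z$ be the closure in $\cW$ of the set of windows that have a light minimiser, and put $\cW_0=\cW\setminus\partial Z$. The boundary of a closed set is closed and nowhere dense, so $\cW_0$ is open and dense in $\cW$.

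Let $u$ be a light minimiser for a window $\bE\in\cW_0$. Then $\bE$ is an interior point of $Z$. On a small disc around it, \eqref{eq:quad} holds for a dense set of base points, and hence for all base points by continuity. This forces $\omega$ to be constant on the disc. Consequently $u$ is also a minimiser for the looser windows $\bE_{-t}$, for all small $t>0$.

Given $k$, choose such a $t$ for which neither $E_{\rm f}-t$ nor $E_{\rm o}+t$ is an eigenvalue of $H(k)$. For the window $\bE_{-t}$ the target is constant near $k$, and $\theta$ is small by Lemma~\ref{lem:light}. By (R), $u$ is analytic near $k$. Thus $u$ is analytic everywhere. By covariance it extends to a complex strip, and the Paley--Wiener theorem gives exponential localisation.\qed

\subsection{Smooth minimisers: proof of Theorem~\ref{th:smooth}}

We use the following theorem on boundary analyticity \cite[Section 6.8]{Mo}, together with the reflection device of \cite{KNS}. A smooth solution of an analytic nonlinear elliptic system on a half-ball, with analytic boundary conditions on the flat part that satisfy the complementing condition, is analytic up to the flat part.

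Almost-exponential localisation means that $u$ is smooth. We work in a chart around a regular point. Let $S'\subset U$ be the set of points that lie on two of the surfaces $\{f_i=0\}$ and near which these two surfaces do not coincide. This set is closed. By analyticity it has zero area, so $U\setminus S'$ is connected. We first show that $v$ is analytic on $U\setminus S'$. Outside $S$, this is (R).

Near a point of $S\setminus S'$, the edge is a single analytic surface. The target is a manifold $\cN_-$ on one side, and a submanifold $\cN_+\subset\cN_-$ on the other. Choose analytic coordinates $(\xi,\zeta)$ on $\cN_-$ in which $\cN_+=\{\zeta=0\}$. The Euler--Lagrange equations express $\Delta(\xi,\zeta)$ on the first side, and $\Delta\xi$ on the second, as analytic functions of $k$, the unknowns and their gradients.

Use normal coordinates to the surface, with normal variable $t$, and reflect the second side onto the first. We obtain an analytic elliptic system for three unknowns $\xi_-,\xi_+,\zeta$ on a half-ball. At $t=0$ all its equations have the same scalar principal part, and
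\[
\zeta=0,\qquad\xi_--\xi_+=0,\qquad\partial_t(\xi_-+\xi_+)=0.
\]
These are Dirichlet and Neumann conditions, so the complementing condition holds. Hence $\zeta$ is analytic up to the surface. It vanishes to infinite order there, because $v$ is smooth and $\zeta=0$ on the other side. So $\zeta\equiv0$. Then $v$ minimises among maps into $\cN_+$ in a full neighbourhood of the point, and is analytic there by (R).

Each condition $pb_i=b_i$ or $pb_i=0$ that is imposed somewhere in $U$ holds on an open set. By analytic continuation it holds on $U\setminus S'$, and by continuity on $U$. So $v$ takes values in the fixed manifold defined by all these conditions. Every map into this manifold is admissible, and (R) shows that $v$ is analytic on $U$. Under Assumption 1, exponential localisation follows from the Paley--Wiener theorem.\qed

\appendix

\section{Entangled bands}\label{app:ent}

The following lemma iterates the argument of \cite[Lemma A.1]{CGLM}. We fix in advance one conical point $k_j$ in each $K_j$ that has one.

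\begin{lemma}\label{lem:ent}
Under Assumption 2, let $K$ be a finite union of crossing sets that includes $K_1,\dots,K_J$. No admissible projector is analytic both outside $K$ and near the points $k_N,\dots,k_{J-1}$.
\end{lemma}

\begin{proof}
Suppose that $P$ is such a projector. The complement of $K$ is connected, and the eigenprojectors $\Pi_1,\dots,\Pi_J$ of the first $J$ bands are analytic on it. So the identity $P\Pi_j=\Pi_j$ holds on the whole complement as soon as it holds on an open set. This is the case for $j\le N$, because these bands are frozen somewhere.

Assume the identity for some $j$ with $N\le j<J$. For $y$ in a small open set of vectors, the double eigenvalue at $k_j$ splits to first order along the line $k_j+ty$. By Rellich's theorem \cite{Kato}, the two branches and their eigenprojectors are analytic in $t$. The branch with the larger slope is $\eps_j$ for $t<0$ and $\eps_{j+1}$ for $t>0$. Analytic continuation in $t$ gives $P\Pi_{j+1}=\Pi_{j+1}$ at $k_j+ty$ for small $t>0$, and these points fill an open set.

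By induction, $\Ran P$ contains the first $J$ bands outside $K$. If $J>n$, this contradicts the rank of $P$. If $\max\eps_J>E_{\rm o}$, it contradicts $P\le G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
An exponentially localised minimiser is analytic. So (1) follows from Theorem~\ref{th:dich} and Lemma~\ref{lem:ent}.

As explained in Section~\ref{sec:discuss}, almost every window is regular outside the crossing sets and at the points $k_j$. Only finitely many bands reach below $E_{\rm o}$. So (2) follows from Theorem~\ref{th:smooth} and Lemma~\ref{lem:ent}.

For (3), take $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. Let $\Phi'$ be the Bloch transform of the functions $\chi(x/R)w_j(x)$. It is the convolution of $\Phi$ with a kernel whose $L^1$ norm does not depend on $R$, so it is bounded uniformly in $k$ and $R$. The kernel of the periodic operator with fibers $\Phi'\Phi'^*$ vanishes for $|x-y|>2R$. Therefore the tail of $P$ satisfies
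\[
m(2R)\le\fint_\BZ\|\Phi\Phi^*-\Phi'\Phi'^*\|_{\rm HS}^2\le C\fint_\BZ\|\Phi-\Phi'\|^2\le C\sum_j\int_{|x|>R/2}|w_j|^2.\qedhere
\]
\end{proof}

\section{The two-step scheme can break down}\label{app:break}

The mechanism below is a version of the gap phenomenon of Hardt and Lin \cite{HL}: a singular map can have lower energy than every smooth competitor.

\begin{proposition}
There are a two-band tight-binding model of finite range on $\Z^3$ and a non-empty open set of windows, with $n=1$, for which a smooth admissible frame exists but no minimiser of {\rm(B)} has a frame of finite spread.
\end{proposition}

\begin{proof}
Let $H(k)=\lambda(k)+B(k)\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ is the vector of Pauli matrices and
\[
B(k)=(\sin k_1,\ \sin k_2,\ 2-\cos k_1-\cos k_2-\cos k_3).
\]
The field $B$ has two zeros, both non-degenerate. They are the end points of the segment $I=\{(0,0,k_3):|k_3|\le\pi/2\}$. The projector $P_-$ on the lower band does not depend on the scalar $\lambda$. It belongs to $H^1(\BZ)$, since $|\nabla P_-|\le C/|B|$.

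Let $I_\delta$ be the open $\delta$-neighbourhood of $I$. Choose a real trigonometric polynomial $\lambda$ with $\lambda>|B|$ on $I$, $\lambda<|B|$ outside $I_\delta$, and $\lambda>-|B|$ everywhere. It suffices to approximate uniformly a continuous non-negative function supported in $I_\delta$ and equal to $2$ on $I$. Take $E_{\rm o}$ above the spectrum and $E_{\rm f}$ close to $0$. The only constraint is then $P=P_-$ on $\{\eps_1<E_{\rm f}\}$. This set contains $\BZ\setminus I_\delta$ and stays away from $I$.

The eigenvector $(B_1-\ri B_2,\,-|B|-B_3)$ of the lower band vanishes exactly on $I$. Let $\phi_-$ be its normalisation, and let $\chi$ be a cut-off equal to $1$ near $I$ and supported in $\{\eps_1>E_{\rm f}\}$. The vector $(1-\chi)\phi_-+\chi\,(0,\ri)$ is smooth and never vanishes. After normalisation it is a smooth admissible frame.

Now let $P$ minimise (B). Since $P_-$ is admissible and $P=P_-$ outside $I_\delta$, we have $\int_{I_\delta}|\nabla P|^2\le\int_{I_\delta}|\nabla P_-|^2$. Consider the Berry curvature $\cF[P]=-\ri\Tr(P[\partial_1P,\partial_2P])$, which is bounded by $C|\nabla P|^2$. If $P=\phi\phi^*$ with $\phi\in H^1(\BZ)$, then $\cF[P]=2\operatorname{Im}\langle\partial_1\phi,\partial_2\phi\rangle$. Its integral over $\BZ$ vanishes by Plancherel's formula.

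On a plane of constant $k_3$, the map $B/|B|$ takes the value $(0,0,-1)$ exactly once, non-degenerately, if $|k_3|<\pi/2$. It never takes this value if $\pi/2<|k_3|\le\pi$. The Chern number of $P_-$ is thus a constant $\pm1$ in the first range and $0$ in the second. It follows that
\[
2\pi^2=\Big|\int_\BZ\cF[P_-]\Big|=\Big|\int_{I_\delta}\big(\cF[P_-]-\cF[P]\big)\Big|\le C\int_{I_\delta}|\nabla P_-|^2.
\]
The right side tends to zero with $\delta$. For small $\delta$, therefore, $P$ has no frame in $H^1$, that is, no frame of finite spread.
\end{proof}

\end{document}
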